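\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\br}{\boldsymbol r}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\NP}{\operatorname{NP}}

\title{An optimal multivariate Christol theorem}
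\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a perfect field of characteristic $p$, the sections of an algebraic power series span a vector space of finite dimension. Adamczewski, Bostan and Caruso bounded this dimension by means of a Newton polytope. We show that its largest value, for series of degree $d$ and partial heights $h_1,\dots,h_n$, is exactly $d(h_1+1)\cdots(h_n+1)$ over every perfect field. For equations with prescribed monomials, we give a bound that is always smaller than the polytope bound, sometimes by a power of the height. For any set of monomials satisfying a mild condition, this bound is attained for all primes in an arithmetic progression.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Christol's theorem \cite{Ch79}, a power series over a finite field is algebraic exactly when a finite automaton produces its coefficients. Behind this result lies a statement of linear algebra, which holds in several variables and over any perfect field.

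Fix a perfect field $k$ of characteristic $p$ and variables $\bt=(t_1,\dots,t_n)$. For $q=p^m$ with $m\geq0$, and for $\br\in\{0,\dots,q-1\}^n$, the \emph{section operator} $S_{q,\br}$ is given by
\[
S_{q,\br}\Big(\sum_{\bi\in\NN^n}a(\bi)\bt^{\bi}\Big)=\sum_{\bi\in\NN^n}a(q\bi+\br)^{1/q}\,\bt^{\bi}.
\]
The identity $f=\sum_{\br}\bt^{\br}S_{q,\br}(f)^q$ extends these operators to the fraction field of $k[[\bt]]$. We write $W(f)$ for the $k$-span of all the $S_{q,\br}(f)$. It is the smallest space that contains $f$ and is stable under the section operators.

\begin{oldtheorem}[\cite{DL,SW,Ha88}]
The series $f\in k[[\bt]]$ is algebraic over $k(\bt)$ precisely when $\dim W(f)$ is finite.
\end{oldtheorem}

The \emph{minimal polynomial} of an algebraic series $f$ is the irreducible $E\in k[\bt,y]$ with $E(\bt,f)=0$. Its degree in $y$, its degrees in the $t_i$ and its total degree in $\bt$ are the \emph{degree}, the \emph{partial heights} and the \emph{total height} of $f$. The \emph{support} of a polynomial $A$ is its set of exponents, and the \emph{Newton polytope} $\NP(A)$ is the convex hull of the support. To our knowledge, the best general estimate is the following one, which is \cite[Theorem~1.2]{ABC} and \cite[Theorem~2.3]{ABC26}.

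\begin{oldtheorem}[Adamczewski, Bostan and Caruso]\label{thm:ABC}
If $A\neq0$ and $A(\bt,f)=0$, then
\[
\dim W(f)\leq\Card\big((\NP(A)+(-1,0]^{n+1})\cap\NN^{n+1}\big).
\]
\end{oldtheorem}

This gives $(d+1)\prod_i(h_i+1)$ for degree $d$ and partial heights $h_i$, and $(d+1)\binom{n+h}{n}$ for total height $h$. The problem considered in \cite{ABC} is to make the dimension as small as possible in terms of the complexity of $f$. The purpose of this paper is to find the exact answers.

\subsection{Statement of the main results}

For the degree and the partial heights, the answer does not depend on the field.

\begin{theorem}\label{thm:box}
Let $k$ be any perfect field of characteristic $p$, and let $n,d,h_1,\dots,h_n\geq1$. The maximum of $\dim W(f)$, over the algebraic series $f\in k[[\bt]]$ of degree $d$ and partial heights $h_1,\dots,h_n$, is
\[
d\,(h_1+1)\cdots(h_n+1).
\]
It is attained by a series with coefficients in $\Fp$.
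\end{theorem}

For a general support the answer involves $p$. We write $a_y$ for the last coordinate of $a\in\mathbb R^{n+1}$, we set $e=(0,\dots,0,1)$, and we take integer parts coordinatewise.

\begin{definition}\label{def:N}
Let $\cA\subset\ZZ^{n+1}$ be finite and nonempty. Set $\cB_0=\cA$. Let $\cB_{m+1}$ be the set of points $\lfloor s/p\rfloor$, where
\[
s=u+a_1+\dots+a_{p-1},\qquad u\in\cB_m,\quad a_i\in\cA,\quad s_y\equiv-1\pmod p.
\]
Put $\cB=\bigcup_{m\geq1}\cB_m$. Let $\varepsilon=0$ if all points of $\cA\setminus\cB$ have the same last coordinate modulo $p$, and $\varepsilon=1$ otherwise. We define
\[
N_p(\cA)=\Card\cB+\varepsilon.
\]
\end{definition}

\begin{theorem}\label{thm:upper}
If the minimal polynomial of $f\in k[[\bt]]$ has its support in $\cA$, then
\[
\dim W(f)\leq N_p(\cA).
\]
The same holds for $\cA=\NP(A)\cap\NN^{n+1}$, where $A$ is any nonzero polynomial with $A(\bt,f)=0$. In that case $N_p(\cA)$ is strictly smaller than the bound of Theorem~\ref{thm:ABC}.
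\end{theorem}

Call a finite set $\cA\subset\NN^{n+1}$ \emph{admissible} if it lies on no line, meets the hyperplane $a_y=0$, and contains either $e$ or two points of the axis $\NN e$. The first two conditions make a general equation with this support irreducible. The third is necessary for the implicit function theorem to apply at $\bt=0$.

\begin{theorem}\label{thm:sharp}
Let $\cA$ be admissible. There is an integer $D=D(\cA)\geq1$ with the following property. Assume that
\begin{enumerate}
\item[(a)] $p\equiv1\pmod D$, or
\item[(b)] $\cA$ is the set of solutions in $\NN^{n+1}$ of a system of inequalities $\ell(a)\leq c$, where $c$ and the coefficients of each linear form $\ell$ lie in $\NN$, and $\ell(e)<p$.
\end{enumerate}
Then some power series $f$, over a finite field of characteristic $p$, has a minimal polynomial with support $\cA$ and satisfies
\[
\dim W(f)=N_p(\cA).
\]
In case {\rm(b)}, one has $\cB=\{u\in\NN^{n+1}:u+e\in\cA\}$.
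\end{theorem}

Taking for $\cA$ the lattice points of a polytope gives the optimal form of Theorem~\ref{thm:ABC} for these primes. For the usual notions of degree we have $\ell(e)\leq1$, so (b) covers all primes.

\begin{corollary}\label{cor:total}
Let $k$ be algebraically closed of any characteristic $p>0$, and let $n,d,h\geq1$. The maximum of $\dim W(f)$ for degree $d$ and total height $h$ is $d\binom{n+h}{n}$. For minimal polynomials of total degree $h$ in $(\bt,y)$, the maximum is $\binom{n+h}{n+1}+1$.
\end{corollary}

For sparse equations, Theorem~\ref{thm:upper} changes the order of magnitude.

\begin{corollary}\label{cor:sparse}
Assume that the minimal polynomial of $f$ has $\nu\geq2$ monomials and degree at most $h$ in each of its variables. With $L=\binom{p+\nu-2}{p-1}$, one has
\[
\dim W(f)\leq(2^n+2)\,L\,h^{\log_pL}.
\]
\end{corollary}

For instance, for $y+y^h+t_1^h+\dots+t_n^h$ in characteristic $2$, this is $O(h^{\log_2(n+2)})$, whereas the bound of Theorem~\ref{thm:ABC} has order $h^{n+1}$.

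Some restriction on $p$ is needed in Theorem~\ref{thm:sharp}, and Corollary~\ref{cor:total} is false over $\Fp$ when $n\geq3$ (Remarks~\ref{rem:p} and~\ref{rem:k}). We do not determine the maximum for a given support at the remaining primes, nor for the total height over small fields.

\subsection{Motivation}

Several estimates are governed by $\dim W(f)$. Over $\mathbb F_q$, the coefficients of $f$ are generated by an automaton with at most $q^{\dim W(f)}$ states, in either reading direction \cite[Proposition~4.2]{ABC}. The Hadamard product of $f$ and $g$ has degree less than $p^{\dim W(f)\dim W(g)}$ \cite[Proposition~6.4]{ABC}. Theorem~\ref{thm:upper} lowers these exponents. Theorem~\ref{thm:box} shows that further progress, in terms of the degree and the partial heights, cannot come from a smaller stable space.

\subsection{Comparison with previous work}

Our upper bounds rest on the residue formula of \cite{BCCD,ABC}, and they are the easy part of the paper. For $n=1$, a stable space of dimension $d(h+1)$ appears in \cite{BCCD}; see also \cite{RSY}. For general $n$, the bound $1+d\prod(h_i+1)$ can be read from \cite[Remark~2.5]{ABC}. For rational diagonals, Shvets \cite{Sh26} uses a set of exponents that depends on $p$ and on Newton polytopes. Definition~\ref{def:N} takes no convex hull, and this accounts for Corollary~\ref{cor:sparse}.

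The main contribution lies in the lower bounds. The sharpness results that we know of concern the number of states in one variable. Bridy \cite[Proposition~3.14]{Br17} treats rational series, and Rowland, Stipulanti and Yassawi \cite{RSY} give numerical evidence in higher degree.

To prove Theorem~\ref{thm:sharp}, we differentiate with respect to the coefficients of the equation. This uses the classical principle that a Frobenius pull-back is stable under derivations \cite[\S5]{Ka70}. We then need a twisted Hasse--Witt matrix to be invertible. Untwisted statements of this kind are due to Adolphson and Sperber \cite{AS16} and to Huang, Lian, Yau and Yu \cite{HLYY}, and we borrow the idea of isolating one monomial of the determinant. The condition $p\equiv1\pmod D$ plays the same role as in Wan's work on generic Newton polygons \cite{Wa93}.

Generic arguments do not reach a prescribed finite field, so Theorem~\ref{thm:box} is proved by a direct construction. One step obtains surjectivity by differentiation, in the spirit of Hermite reduction and of Fedder and Watanabe \cite{FW}.

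\subsection{Organization of the paper}

Section~\ref{sec:upper} contains the upper bounds. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:generic} and Theorem~\ref{thm:box} in Section~\ref{sec:box}. These last two sections are independent of each other. Throughout, $\NN$ contains $0$ and $q$ stands for $p^m$.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

\subsection{Section operators on numerators}

Write $x=(\bt,y)$ and $\mathbf 1=(1,\dots,1)$. The Cartier operator of $k[x]$ is
\[
\kappa\Big(\sum_u g_ux^u\Big)=\sum_u g_{pu+(p-1)\mathbf 1}^{1/p}\,x^u.
\]
It kills partial derivatives and satisfies $\kappa(G^pP)=G\kappa(P)$. It commutes with translations of the variables, because $\kappa(G)^p=\prod_i(-\partial_{x_i}^{p-1})\,G$. We write $\kappa_y$ and $\kappa_t$ for its versions in one variable. Given $E\in k[x]$, set
\[
\lambda_{q,\br}(P)=\kappa^m\big(\bt^{(q-1)\mathbf 1-\br}PE^{q-1}\big).
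\]
Then $\lambda_{q',\br'}\circ\lambda_{q,\br}=\lambda_{qq',\br+q\br'}$, and the $S_{q,\br}$ compose in the same way. The next lemma is the formula of \cite[Section~2]{ABC}.

\begin{lemma}\label{lem:res}
Let $n\geq0$, and let $g\in k[[\bt]]$ satisfy $E(\bt,g)=0$ and $E_y(\bt,g)\neq0$. For every $P\in k[x]$,
\[
S_{q,\br}\left(\frac{P(\bt,g)}{E_y(\bt,g)}\right)=\frac{\lambda_{q,\br}(P)(\bt,g)}{E_y(\bt,g)}.
\]
\end{lemma}

\begin{proof}
It suffices to treat $q=p$. Write $PE^{p-1}=\sum\bt^{\br}y^sQ_{\br,s}^p$ with $0\leq r_i,s<p$. Then $Q_{\br,p-1}=\lambda_{p,\br}(P)$ and $P/E=\sum\bt^{\br}y^s(Q_{\br,s}/E)^p$. If $Q/E$ has residue $c$ at $y=g$, then $(Q/E)^p-c^p/(y-g)^p$ is regular there. So the residue of $y^s(Q/E)^p$ is $c^p$ for $s=p-1$, and $0$ for $s<p-1$. Taking residues in the expansion of $P/E$ gives the result.
\end{proof}

The case $n=0$ has a consequence that we use repeatedly.

\begin{lemma}\label{lem:sqfree}
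Let $k$ be algebraically closed and let $F\in k[y]$ be squarefree of degree $d$. Then $P\mapsto\kappa_y(PF^{p-1})$ is a bijection of $k[y]_{<d}$.
\end{lemma}

\begin{proof}
The map preserves $k[y]_{<d}$. The values $P(\theta)/F'(\theta)$ at the roots of $F$ are coordinates on this space, and the map replaces each by its $p$-th root.
\end{proof}

For $d=\deg_yE$, put $P_E=yE_y-dE$, and let $V(E)$ be the span of all the $\lambda_{q,\br}(P_E)$. Its elements have degree less than $d$ in $y$. Note that $\lambda_{q,\br}(P_E)=\lambda_{q,\br}(yE_y)$ for $q>1$. A power series is a simple root of its minimal polynomial \cite[Lemma~2.4]{ABC}. Hence, if $E$ is the minimal polynomial of $f$, the map $P\mapsto P(\bt,f)/E_y(\bt,f)$ is an isomorphism
\begin{equation}\label{eq:iso}
V(E)\simeq W(f).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:upper} and Corollary~\ref{cor:sparse}}

Let $\Delta$ be the convex hull of $\cA$. Unwinding Definition~\ref{def:N}, every $v\in\cB_{m'+m}$ satisfies
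\begin{equation}\label{eq:digits}
qv+(\br,q-1)=u+s_0+ps_1+\dots+p^{m-1}s_{m-1},
\end{equation}
where $u\in\cB_{m'}$, $0\leq r_i<q$, and each $s_j$ is a sum of $p-1$ points of $\cA$. In particular,
\begin{equation}\label{eq:near}
v\in\cB_m\quad\Longrightarrow\quad v+\tfrac1q(\br,q-1)\in\Delta\ \text{ for some such }\br.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $E$ be the minimal polynomial. By induction on $m$, the support of $\lambda_{q,\br}(yE_y)$ lies in $\cB_m$. So $W(f)$ is contained in the span of $f$ and of the $x^u/E_y$, $u\in\cB$, evaluated at $y=f$. If $\varepsilon=0$, then $yE_y-cE$ has its support in $\cB$ for some integer $c$, and $f$ may be omitted. This proves the first assertion.

If $A=EF$, then $\NP(A)=\NP(E)+\NP(F)$. So an integer translate of $\NP(A)\cap\NN^{n+1}$ contains the support of $E$. Translating $\cA$ translates $\cB$ and leaves $N_p$ unchanged, which gives the second assertion.

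By \eqref{eq:near}, the set counted in Theorem~\ref{thm:ABC} contains $\cA\cup\cB$, and the points of $\cA$ with the largest last coordinate are not in $\cB$. Hence $\Card(\cA\setminus\cB)\geq1+\varepsilon$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
Let $\cA$ be the support and let $q=p^m$ be the least power of $p$ exceeding $h$. All the $\cB_j$ lie in $[0,h]^{n+1}$. There are at most $L^m$ choices of $s_0,\dots,s_{m-1}$ in \eqref{eq:digits}. Each choice leaves at most one value for $v_y$ and two for every other coordinate of $v$. Thus $\bigcup_{j\geq m}\cB_j$ has at most $2^nL^m$ elements. Moreover $\Card\cB_j\leq\nu L^j\leq L^{j+1}$. Therefore $N_p(\cA)\leq(2^n+2)L^m$, and $m\leq1+\log_ph$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:generic}

Let $c_a$, $a\in\cA$, be indeterminates. Put $K=\Fp(c_a:a\in\cA)$ and $E=\sum c_ax^a$. We work over the perfect closure of $K$. Let $V^+$ be the span of the $\lambda_{q,\br}(yE_y)$ with $q>1$. Writing $\langle\mathcal S\rangle$ for the span of the monomials $x^u$, $u\in\mathcal S$, we know that $V^+\subset\langle\cB\rangle$. We shall prove that equality holds.

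\subsection{Differentiating the coefficients}

\begin{proposition}\label{prop:derive}
Let $u\in\cA\cup\cB$. If $q$ is large enough, then $\lambda_{q,\br}(x^u)\in V^+$ for all $\br$.
\end{proposition}

\begin{proof}
A superscript $(q)$ will mean that all coefficients are raised to the $q$-th power. For $G=\sum g_vx^v$, set $T_{q,\br}(G)=\sum g_{qv+(\br,q-1)}x^v$. Let
\[
\mathcal G_q=\{G\in K[x]:T_{q,\br}(G)\in(V^+)^{(q)}\text{ for all }\br\}.
\]
Since $\lambda_{q,\br}(P)^{(q)}=T_{q,\br}(PE^{q-1})$, we must show that $x^uE^{q-1}\in\mathcal G_q$ for large $q$.

The space $V^+$ has a finite basis, whose coefficients lie in some $K^{1/p^j}$. For $q>p^j$, the space $(V^+)^{(q)}$ is therefore defined by linear equations with coefficients in $K^p$. The derivation $\partial_a=\partial/\partial c_a$ kills $K^p$ and commutes with $T_{q,\br}$. Hence $\mathcal G_q$ is stable under all the $\partial_a$ when $q$ is large.

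We treat $u\in\cB_i$ by induction on $i$. By definition, $yE_yE^{q-1}\in\mathcal G_q$. We have
\[
\partial_a(yE_yE^{q-1})=y\partial_y(x^aE^{q-1})\qquad\text{and}\qquad T_{q,\br}(y\partial_yG)=-T_{q,\br}(G).
\]
This settles $\cB_0=\cA$. Now let $pv+(\br_0,p-1)=u+a_1+\dots+a_{p-1}$, with $u\in\cB_i$ and $\br_0\in\{0,\dots,p-1\}^n$. Then
\[
\partial_{a_1}\cdots\partial_{a_{p-1}}\big(x^uE^{pq-1}\big)=-\,x^{(\br_0,p-1)}\big(x^vE^{q-1}\big)^p
\]
belongs to $\mathcal G_{pq}$ for large $q$. Applying $T_{pq,\br_0+p\br}$ gives $T_{q,\br}(x^vE^{q-1})^{(p)}\in(V^+)^{(pq)}$. Thus $x^vE^{q-1}\in\mathcal G_q$.
\end{proof}

\subsection{A twisted Hasse--Witt matrix}

A \emph{representation} of $\xi\in\Delta$ is a vector $\mu\in\mathbb R_{\geq0}^{\cA}$ with $\sum\mu_a=1$ and $\sum\mu_aa=\xi$. Given a function $w\colon\cA\to\mathbb R$, the \emph{weight} of a vector $\mu\in\mathbb R^{\cA}$ is $w(\mu)=\sum\mu_aw(a)$.

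\begin{lemma}\label{lem:HW}
Let $\br\in\{0,\dots,p-1\}^n$, let $\rho=(\br/(p-1),1)$, and let
\[
\cB(\rho)=\{u\in\cB:u+\rho\in\Delta\}.
\]
Assume that, for some $w$, each point $u+\rho$ with $u\in\cB(\rho)$ has a unique representation $\mu^u$ of least weight, and that $(p-1)\mu^u$ is integral. Then $\langle\cB(\rho)\rangle\subset V^+$.
\end{lemma}

\begin{proof}
The coefficient of $x^v$ in $\lambda_{p,\br}(x^u)$ is the $p$-th root of
\[
M_{u,v}=\sum_\nu\frac{(p-1)!}{\prod_a\nu_a!}\,c^\nu,
\]
where $\nu\in\NN^{\cA}$ satisfies $\sum\nu_a=p-1$ and $\sum\nu_aa=p(v+\rho)-(u+\rho)$. If $u\in\cB(\rho)$ and such a $\nu$ exists, then $v\in\cB$ and $(\mu^u+\nu)/p$ represents $v+\rho$. So $\lambda_{p,\br}$ preserves $\langle\cB(\rho)\rangle$. Moreover
\[
w(\nu)\geq p\,w(\mu^v)-w(\mu^u),
\]
with equality only for $\nu=p\mu^v-\mu^u$.

Suppose that equality holds. Then $\mu^v-\mu^u=\nu-(p-1)\mu^v$ is integral. A negative entry would force $\mu^u_a=1$ and $\mu^v_a=0$, hence $\nu_a=-1$. The entries are thus nonnegative with sum zero, and $u=v$.

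Now expand $\det(M_{u,v})_{u,v\in\cB(\rho)}$ and sum these inequalities along a permutation. The exponent of every term has weight at least $(p-1)\sum_uw(\mu^u)$. Exactly one term attains this weight: it comes from the identity permutation and the vectors $\nu=(p-1)\mu^u$. Its coefficient is nonzero modulo $p$, so the determinant is nonzero.

Hence all powers of $\lambda_{p,\br}$ are bijections of $\langle\cB(\rho)\rangle$. By Proposition~\ref{prop:derive}, a large power maps this space into $V^+$.
\end{proof}

\subsection{End of the proof}

In each case we cover $\cB$ by sets $\cB(\rho)$ to which Lemma~\ref{lem:HW} applies. Let $d=\deg_yE$.

\emph{Case (a).} Choose $w$ with values linearly independent over $\mathbb Q$. The representations of a rational point of $\Delta$ form a rational polytope, and $w$ separates its vertices. So the lightest representation is unique and rational.

Consider the cells $u+[0,1]^n\times\{1\}$, for $u\in\ZZ^{n+1}$. Finitely many of them meet $\Delta$. In each of these, pick a rational point $u+\rho_u$ of $\Delta$. The other cells are at distance at least some $\eta>0$ from $\Delta$. Let $D>\max(d,1/\eta)$ be a common denominator of all the $\rho_u$, and of the lightest representations of all points of the sets $\Delta\cap(\ZZ^{n+1}+\rho_u)$.

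Let $p\equiv1\pmod D$. Lemma~\ref{lem:HW} applies to every $\rho_u$. If $u\in\cB$, its cell is within $1/p<\eta$ of $\Delta$ by \eqref{eq:near}. So the cell meets $\Delta$, and $u\in\cB(\rho_u)$.

\emph{Case (b).} Let $u\in\cB$. For each defining inequality, \eqref{eq:near} gives
\[
\ell(u+e)\leq c+\ell(e)/p<c+1.
\]
Hence $u+e\in\cA$. Conversely, let $u\in\NN^{n+1}$ with $u+e\in\cA$. Then $u\in\cA$, and the identity $u+(p-1)(u+e)=pu+(p-1)e$ shows that $u\in\cB_1$. This proves the stated description of $\cB$, and shows that $\cB=\cB(e)$. Take $\br=0$ and $w(a)=\|a\|^2$. By strict convexity, the only lightest representation of a point of $\cA$ is the trivial one, so Lemma~\ref{lem:HW} applies.

\emph{Specialization.} In both cases $V^+=\langle\cB\rangle$. The set $\cA\setminus\cB$ contains a point with $a_y=d$. So $P_E=\sum(a_y-d)c_ax^a$ lies in $\langle\cB\rangle$ exactly when $\varepsilon=0$. Therefore $\dim V(E)=N_p(\cA)$. This is witnessed by a nonzero minor, a power of which is a polynomial in the $c_a$. The equality thus persists when $(c_a)$ is specialized in a dense open subset of $(\Fb^{\times})^{\cA}$.

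After shrinking this subset, $E(0,y)$ has a simple root. This is clear if $\cA\cap\NN e=\{e\}$. Otherwise $\cA\cap\NN e$ contains two points that are distinct modulo $p$: in case (a) because $p>d$, and in case (b) because it contains $0$ and $e$. Then $E(0,y)=y^j(c_{je}+G(y))$ with $G(0)=0$ and $G'\neq0$, and the second factor is squarefree for general coefficients. Hensel's lemma now gives a root $f$ of $E$ that is a power series over a finite field.

Finally we use Bertini's theorem \cite[Th\'eor\`eme~6.3]{Jo83}. It states that if a morphism from an irreducible variety to an affine space, over an algebraically closed field, has image of dimension at least $2$, then the preimage of a general hyperplane is irreducible. Fix $a_0\in\cA$ and apply this to $x\mapsto(x^{a-a_0})_{a\neq a_0}$ on the torus. A general $E$ is then a monomial times a power of an irreducible polynomial. The monomial is constant because $\cA$ meets every coordinate hyperplane. The exponent is $1$ because of the simple root. So $E$ is the minimal polynomial of $f$, and \eqref{eq:iso} ends the proof. \qed

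\medskip
Corollary~\ref{cor:total} follows from Theorem~\ref{thm:upper} and case (b). For the total height, all points of $\cA\setminus\cB$ have $a_y=d$, so $\varepsilon=0$. For the total degree, both $a_y=0$ and $a_y=1$ occur there, so $\varepsilon=1$.

\subsection{The restrictions on the prime and on the field}

\begin{remark}\label{rem:p}
Let $n=1$ and $\cA=\{(i,j)\in\NN^2:i+hj\leq h\}$. Here $f$ is a polynomial of degree at most $h$, and $N_p(\cA)=\lfloor h/p\rfloor+2$. Counting separately the sections with $q=1$, $q=p$ and $q\geq p^2$ gives $\dim W(f)\leq p+2+\lfloor h/p^2\rfloor$. So $N_p(\cA)$ is not attained when $h$ is large compared with $p$.
\end{remark}

\begin{remark}\label{rem:k}
Let $f\in\Fp[[\bt]]$ have degree $d$, total height $h\geq1$ and minimal polynomial $E$. For $P$ with $\deg_{\bt}P\leq h$ and $\deg_yP<d$, let $\phi_i(P)$ be the coefficient of $t_i^hy^{d-1}$. Let $c_i$ be the coefficient of $t_i^hy^d$ in $E$. Then $\phi_i(\lambda_{p,\br}P)$ is $c_i^{p-1}\phi_i(P)$ if $\br=0$, and is $0$ otherwise. Since $c_i^{p-1}\in\{0,1\}$, the image of $V(E)$ under $(\phi_1,\dots,\phi_n)$ has dimension at most $2$. Hence $\dim W(f)\leq d\binom{n+h}{n}-n+2$.
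\end{remark}

\section{Proof of Theorem~\ref{thm:box}}\label{sec:box}

Let $U$ be the space of polynomials with $\deg_y<d$ and $\deg_{t_i}\leq h_i$ for all $i$. If $\deg_yE=d$ and $\deg_{t_i}E\leq h_i$, then $U$ contains $P_E$ and is stable under the $\lambda_{q,\br}$. With \eqref{eq:iso}, this gives the upper bound.

We shall construct $E\in\Fp[x]$ with $V(E)=U$. The dimension of $V(E)$ is unchanged by extension of scalars, so we compute it over $k=\Fb$.

\subsection{Construction of the equations}

By the normal basis theorem, there is a monic irreducible $\beta\in\Fp[y]$ of degree $d$ whose roots are linearly independent over $\Fp$. We fix one, taking $\beta=y-1$ if $d=1$. In the next lemma, a subscript $j$ denotes the coefficient of $y^j$. Note that $\beta_{d-1}\neq0$.

\begin{lemma}\label{lem:pencil}
One can write $\beta=\alpha+\gamma$, with $\alpha,\gamma\in\Fp[y]$ of degree at most $d$, so that:
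\begin{enumerate}
\item[(P1)] $\gamma_{d-1}\neq\beta_{d-1}\gamma_d$; in particular, $\alpha$ and $\gamma$ are coprime;
\item[(P2)] some $a\in\Fp$ satisfies $\beta(a)\neq0$ and $(\alpha'\gamma-\alpha\gamma')(a)\neq0$, and also $\alpha(a)=0$ if $p\leq3$;
\item[(P3)] if $p\geq3$, then $\alpha$ is squarefree of degree $d$;
\item[(P4)] if $p\geq5$, then $(y-b)\gamma'=\nu\gamma$ for some $b,\nu\in\Fp$ with $\beta(b)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (P1) also reads $\alpha_{d-1}\neq\beta_{d-1}\alpha_d$. When it holds, any simple root of $\alpha$ in $\Fp$ satisfies (P2). If $d=1$, take $\alpha=y$ and $a=b=\nu=0$. Let $d\geq2$. If $p=2$, take $\alpha=y(y+1)^{d-2}$. If $p=3$, take $\alpha=y^d-y$ when $3\mid d$, and $\alpha=y^d-1$ otherwise.

Now let $p\geq5$. Set $\nu=d-1$ if $p\nmid d-1$, and $\nu=d$ otherwise. Write $\nu=\nu_0+p(M-1)$ with $0<\nu_0<p$, so that $d\leq pM$. For $b\in\Fp$, put
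\[
D_b=(y-b)\beta'-\nu\beta.
\]
Each $D_b$ is coprime to $(y-b)\beta$. The $D_b$ are pairwise coprime, since a common factor would divide $\beta'$ and $\beta$. Their degrees add up to at most $p^2M$.

We look for $\gamma=(y-b)^{\nu_0}G^p$ with $G\in\Fp[y]$. Then (P4) holds, and
\[
(y-b)\alpha'-\nu\alpha=D_b,\qquad(y-b)(\alpha'\gamma-\alpha\gamma')=\gamma D_b.
\]
It suffices to arrange the following.
\begin{enumerate}
\item[(i)] $\deg G=M-1$. If $\nu=d$, also $G$ is not monic and $b\neq-\beta_{d-1}$.
\item[(ii)] No prime factor of $D_b$ divides $\beta-\gamma$.
\item[(iii)] $G(a)D_b(a)\neq0$ for some $a\in\Fp\setminus\{b\}$.
\end{enumerate}
Indeed, (i) gives (P1) and $\deg\alpha=d$; for $\nu=d$, note that $\nu_0=1$ and $\gamma_{d-1}=-b\gamma_d$. Then (ii) gives (P3), and (iii) gives (P2).

Suppose that $M=1$, so that $\nu=d-1$ and $d\leq p$. Some $D_b$ has at most one root in $\Fp$. It has at most $(p+1)/2<p-1$ prime factors, and each rules out at most one constant $G$. So some $G\in\Fp^\times$ works.

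Suppose that $M\geq2$. Let $\delta\geq1$ be least such that $M\leq2p^{\delta+1}$. Let $Q$ be the product of the monic primes of degrees $2,\dots,\delta$, and put $L=M-\deg Q$. If $\delta=1$, then $L=M$. If $\delta\geq2$, then $L>2p^\delta-\frac54p^\delta\geq\delta+4$.

Take $G=QG_1$, with $G_1$ uniformly random of degree less than $L$. A prime factor $\pi$ of $D_b$ that divides $Q$ cannot divide $\beta-\gamma$. Any other prime factor does so for a single class of $G_1$ modulo $\pi$, hence with probability at most $p^{-\min(\deg\pi,L)}$. Let $\sigma_b$ be the sum of these bounds. There are at most $p^i/i$ monic primes of degree $i$. So, whenever $\delta<j\leq L$,
\[
\sum_b\sigma_b\leq1+\sum_{\delta<i<j}\frac1i+\frac{p^2M}{jp^j}.
\]
If $M\leq4$, the choice $j=M$ gives at most $2$. If $M\geq5$, the choice $j=\delta+4$ gives at most $1+\frac12+\frac13+\frac14+\frac2{25}<2.2$.

Choose $b\neq-\beta_{d-1}$ with $\sigma_b<2.2/(p-1)\leq0.55$. Then $D_b$ has at most $p\sigma_b<3$ roots in $\Fp$. So at least two points $a\neq b$ satisfy $D_b(a)\neq0$, and (iii) fails with probability at most $p^{-2}$. Condition (i) fails with probability at most $2/p$. The total probability of failure is below $0.55+0.04+0.4<1$.
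\end{proof}

We fix $\alpha$ and $\gamma$ as in the lemma. Call an integer $h$ \emph{small} if $2\leq h\leq p-1$. A \emph{standard pair} of degree $h$ is a translate, by an element of $\Fp$, of one of the following pairs $(B,C)$ in $\Fp[t]$.
\begin{itemize}
\item If $h$ is small: $B=t^h$ and $C=t^h-c$, with $c\neq0$.
\item Otherwise: $B=H_0+c'H_1$ and $C=H_0+cH_1$, with $c\neq c'$, where
\[
(H_0,H_1)=\begin{cases}(t-1,\ 1)&\text{if }h=1,\\(t^h-t,\ 1)&\text{if }p\mid h,\\(t^h-1,\ t^{h-p})&\text{if }h>p\text{ and }p\nmid h.\end{cases}
\]
\end{itemize}
Standard pairs have the following properties.
\begin{enumerate}
\item[(S1)] $B$ and $C$ are coprime and monic of degree $h$. The polynomial $C$ is squarefree, and so is $B$ unless $h$ is small.
\item[(S2)] Every zero of $B'C-BC'$ is a zero of $B$ or of $B-C$.
\item[(S3)] In each degree, $C(0)/B(0)$ can be any point of $\mathbb P^1(\Fp)\setminus\{1\}$.
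\end{enumerate}
For small $h$, (S1) and (S2) are clear. Otherwise $H_0$ and $H_1$ are coprime, and $H_0'H_1-H_0H_1'$ equals $1$, $-1$ or $ht^{h-p-1}$. It vanishes only at zeros of $H_1$, which gives (S1) and (S2). For (S3), move the point $t=1$ to the origin, except that the value $\infty$ for small $h$ needs no translation.

A \emph{model} is a polynomial
\begin{equation}\label{eq:model}
E=\alpha(y)\prod_{i=1}^nC_i(t_i)+\gamma(y)\prod_{i=1}^nB_i(t_i),
\end{equation}
where $(B_i,C_i)$ is a standard pair of degree $h_i$. We allow $n=0$, in which case $E=\beta$. The coefficient of $t_i^{h_i}$ in a model is a model in the other variables.

\begin{lemma}\label{lem:root}
Let $n\geq1$. There are a model $E$ and a series $f\in\Fp[[\bt]]$ such that $E$ is the minimal polynomial of $f$ over every extension of $\Fp$.
\end{lemma}

\begin{proof}
Take $a$ as in (P2) and put $\zeta=-\gamma(a)/\alpha(a)\in\mathbb P^1(\Fp)\setminus\{1\}$. If $\zeta\in\{0,\infty\}$, set $\zeta_i=\zeta$ for all $i$. Otherwise $p\geq5$, and $\zeta$ is a product of $n$ elements $\zeta_i$ of $\Fp^\times\setminus\{1\}$. By (S3), choose pairs with $C_i(0)/B_i(0)=\zeta_i$. Then $E(0,y)$ is a nontrivial combination of $\alpha$ and $\gamma$ that vanishes at $a$. By (P2) this root is simple, so it lifts to a root $f\in\Fp[[\bt]]$.

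The leading coefficient of $E$, for a monomial order in $\bt$, is the irreducible polynomial $\beta$ of degree $\deg_yE$. So in any factorization of $E$ over $\Fp$, one factor is free of $y$. Such a factor divides both $\prod B_i$ and $\prod C_i$, hence is constant. Finally, power series that are linearly independent over $\Fp(\bt)$ remain so after extension of the constants \cite[Lemma~3.2]{ABC}. So $f$ keeps degree $d$ over every extension.
\end{proof}

It remains to prove that $V(E)=U$ for every model $E$.

\subsection{A surjectivity property}

Let $U^\circ\subset U$ be defined by $\deg_{t_i}<h_i$ for all $i$.

\begin{proposition}\label{prop:onto}
For a model $E$, the space $U^\circ$ is the sum of the $\lambda_{p,\br}(U^\circ)$ with $\br\in\{1,\dots,p-1\}^n$.
\end{proposition}

\begin{proof}
Let $U'$ be the space of polynomials with $\deg_y<d$ and $\deg_{t_i}\leq h_i+p-3$. The sum in question is $\kappa(U'E^{p-1})$, which lies in $U^\circ$ by a degree count. The equality $\kappa(U'E^{p-1})=U^\circ$ is invariant under translation, so we may assume that the pairs are untranslated. We use induction on $n$. The case $n=0$ is Lemma~\ref{lem:sqfree}.

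\emph{Step 1: some height is not small.} Say that $h=h_n$ is not small, and write $t=t_n$. Then $E=H_0(t)E_0+H_1(t)E_1$, where $E_0$ and $E_1$ are free of $t$ and $E_0$ is a model. We claim that there is a permutation $l\mapsto l'$ of $\{0,\dots,h-1\}$ such that
\[
\kappa_t(t^lH_0^{p-1})=t^{l'},\qquad\deg\kappa_t(t^lH_1^jH_0^{p-1-j})<l'\quad(1\leq j\leq p-1).
\]
This is clear for $h=1$. Otherwise $H_0=t^h-t^g$ and $H_1=t^{h-p\eta}$, with $p\nmid h-g$ and $\eta\geq1$. The exponents in $t^lH_1^jH_0^{p-1-j}$ are
\[
l+(p-1)h-p\eta j-(h-g)s,\qquad0\leq s\leq p-1-j.
\]
Requiring such an exponent to be $-1$ modulo $p$ determines $s$, independently of $j$. For $j=0$ the coefficient is $1$. This gives both formulas, and $l\mapsto l'$ is a permutation by Lemma~\ref{lem:sqfree}.

For $P\in U'$ free of $t$, it follows that
\[
\kappa(t^lPE^{p-1})=t^{l'}\kappa(PE_0^{p-1})+(\text{terms of lower degree in }t),
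\]
where the second $\kappa$ acts on the variables other than $t$. The result for $E_0$, and induction on the degree in $t$, give the result for $E$.

\emph{Step 2: all heights are small.} Here $p\geq3$. With $C_i=t_i^{h_i}-c_i$, we have
\[
E^{p-1}=\sum_{\bs\in\{0,\dots,p-1\}^n}F_{\bs}(y)\prod_i(-c_i)^{s_i}t_i^{h_i(p-1-s_i)},
\]
where
\[
F_{\bs}=\sum_{j=0}^{p-1}(-1)^j\prod_i\binom j{s_i}\,\alpha^j\gamma^{p-1-j}.
\]
Fix $u$ with $0\leq u_i<h_i$. Call $s_i$ \emph{available} if
\[
l_i=pu_i+p-1-h_i(p-1-s_i)\quad\text{lies in}\quad[0,\,h_i+p-3].
\]
This forces $0\leq s_i\leq p-1$. Suppose that all the $s_i$ are available, and let $P\in k[y]_{<d}$. Since $p\nmid h_i$, the polynomial $\kappa(\bt^lPE^{p-1})$ is a nonzero scalar times $\bt^u\kappa_y(PF_{\bs})$. So it suffices to show that these $\kappa_y(PF_{\bs})$ span $k[y]_{<d}$.

If $h_i\leq p-2$, the interval contains at least $2h_i$ integers, so two consecutive values of $s_i$ are available. If $h_i=p-1$, the value $s_i=h_i-1-u_i$ gives $l_i=u_i$ and is available. The next value is available too, unless $u_i=h_i-1$, in which case $s_i=0$. Thus there are a set $J$ of indices and an available vector $\bs$ such that $s_i+1$ is available for $i\in J$, while $s_i=0$ for $i\notin J$.

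If $J$ is empty, then $F_{\bs}=\beta^{p-1}$. If $p=3$, some vector in $\{0,2\}^n$ is available, and it yields $\beta^2$ or $\alpha^2$. In both cases Lemma~\ref{lem:sqfree} and (P3) conclude.

\emph{Step 3: reduction by differentiation.} Assume that $p\geq5$ and $n'=\Card J\geq1$. Put $z=\alpha/\gamma$ and $\varphi_j=(-1)^j\prod_{i\in J}\binom j{s_i}$. For $\pi\in\Fp[X]$, set
\[
F[\pi]=\gamma^{p-1}\sum_{j=0}^{p-1}\pi(j)\varphi_jz^j\in k[y].
\]
Let $Y_l$ be the span of the $\kappa_y(PF[\pi])$ with $\deg P<d$ and $\deg\pi\leq l$. Because $\binom j{s+1}=\binom js\frac{j-s}{s+1}$, the available vectors produce all of $Y_{n'}$.

We claim that $Y_l=Y_{l-1}$ for $l>n'$. Write
\[
G_l=F[(X+1)^l],\qquad\pi_l=X^{l-n'}\prod_{i\in J}(X-s_i).
\]
The identity $(j+1)\binom js=(j+1-s)\binom{j+1}s$ gives
\begin{equation}\label{eq:shift}
zG_l=-F[\pi_l]\qquad(l\geq n').
\end{equation}
There are no boundary terms: the term $j=p-1$ on the left and the term $j=0$ on the right both vanish.

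Take $b,\nu$ from (P4), and put $D_b=(y-b)\beta'-\nu\beta$. Then $(y-b)z'=D_b/\gamma$. Let $l>n'$ and $R=zG_{l-1}=-F[\pi_{l-1}]$. Differentiation gives
\[
(y-b)R'+\nu R=(D_b/\gamma)\,G_l.
\]
Let $\deg P<d$. Since $D_b$ is coprime to $\beta$ and has degree at most $d$, we can write $\gamma P=\beta P_1+D_bP_2$ with $\deg P_1,\deg P_2<d$. As $\beta/\gamma=1+z$, we obtain
\[
PG_l=P_1F[(X+1)^l-\pi_l]+\Big(\nu P_2-\big((y-b)P_2\big)'\Big)R+\big((y-b)P_2R\big)'
\]
by \eqref{eq:shift}. The operator $\kappa_y$ sends the first two terms into $Y_{l-1}$ and kills the third. This proves the claim.

Hence $Y_{n'}$ contains $\kappa_y(PF[\pi])$ for every $\pi$. For $\pi=1-(X+1)^{p-1}$ we have $F[\pi]=\pm\alpha^{p-1}$. So $Y_{n'}=k[y]_{<d}$ by Lemma~\ref{lem:sqfree} and (P3).
\end{proof}

\subsection{Generation over the polynomial ring}

We use the following fact. If a subspace of $k^d$ is stable under coordinatewise $p$-th roots, its reduced echelon basis is fixed by this operation, and so has entries in $\Fp$. Such a subspace is therefore all of $k^d$, unless a nonzero linear form with coefficients in $\Fp$ vanishes on it.

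Let $(\psi,\chi)$ be a basis of $k\alpha+k\gamma$. If $E=X\psi+Z\chi$ with $X,Z\in k[\bt]$, and $q>1$, then
\begin{equation}\label{eq:expand}
yE_yE^{q-1}=X^qy\psi'\psi^{q-1}+Z^qy\chi'\chi^{q-1}+\sum_{j=1}^{q-1}X^{q-j}Z^j\,\Gamma_{q,j},
\end{equation}
where
\[
\Gamma_{q,j}=(-1)^jy(\psi'\chi-\psi\chi')\,\psi^{q-1-j}\chi^{j-1}.
\]
Put $\omega_{q,j}=\kappa_y^m(\Gamma_{q,j})\in k[y]_{<d}$.

\begin{lemma}\label{lem:omega}
Let $M\geq1$. Assume that $\psi$ is squarefree of degree $d$, or that $M=1$. Then the $\omega_{q,j}$, for all $q$ and all $1\leq j<q/M$, span $k[y]_{<d}$.
\end{lemma}

\begin{proof}
Let $s$ be a variable. We first show that no nontrivial $\Fp$-linear combination of the roots of $\psi+s\chi$ lies in $k$. After a M\"obius change of $s$, we may check this for $\beta+s\gamma$. Its roots lie in $k[[s]]$. They are linearly independent over $\Fp$, because their constant terms are. Since $\beta$ and $\gamma$ are coprime, the Galois group over $k(s)$ permutes the roots transitively. A combination lying in $k$ is Galois invariant, so all its coefficients are equal. But the sum of the roots is $-(\beta_{d-1}+s\gamma_{d-1})/(1+s\gamma_d)$, which is not constant by (P1).

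Suppose that $\psi$ has $d$ distinct roots $\theta_i$. Let $g_i=\theta_i+\sum_{j\geq1}g_{i,j}s^j$ be the roots of $\psi+s\chi$. Apply Lemma~\ref{lem:res} to this polynomial and to $S_{q,j}(g_i)$, and set $s=0$. This gives
\[
g_{i,j}^{1/q}=\omega_{q,j}(\theta_i)/\psi'(\theta_i).
\]
The span of the vectors $(g_{i,j}^{1/q})_i$ with $1\leq j<q/M$ is stable under $p$-th roots, and every $j\geq1$ occurs. By the first paragraph, no nonzero form over $\Fp$ vanishes on this span. It is therefore $k^d$, as required.

For $M=1$, the span of the $\Gamma_{q,j}$ does not depend on the basis, and we may take $\psi=\beta$.
\end{proof}

\begin{proposition}\label{prop:gen}
For a model $E$, the space $V(E)$ generates the $k[\bt]$-module of polynomials of degree less than $d$ in $y$.
\end{proposition}

\begin{proof}
Fix $\tau\in k^n$, and let $V_\tau\subset k[y]_{<d}$ be the image of $V(E)$ under $\bt\mapsto\tau$. By Nakayama's lemma, it suffices to prove that $V_\tau=k[y]_{<d}$.

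Put $u_i=t_i-\tau_i$ and $\mathcal O_q=k[\bt]/(u_1^q,\dots,u_n^q)$, for $q>1$. The module $k[\bt]V(E)$ contains $\kappa^m(g\,yE_yE^{q-1})$ for every $g\in k[\bt]$. Take for $g$ the monomials in the $u_i$, and use that $\kappa$ commutes with translations. We find that
\begin{equation}\label{eq:fibre}
\kappa_y^m\big(\phi(yE_yE^{q-1})\big)\in V_\tau
\end{equation}
for every linear form $\phi$ on $\mathcal O_q$, applied to the coefficient of each power of $y$.

In \eqref{eq:expand}, $X^q$ and $Z^q$ are constants in $\mathcal O_q$. Suppose that $1$ and those $X^{q-j}Z^j$, $0<j<q$, that are nonzero in $\mathcal O_q$ are linearly independent. Then \eqref{eq:fibre} puts the corresponding $\omega_{q,j}$ in $V_\tau$. Write $B=\prod B_i$ and $C=\prod C_i$. There are three cases.

\emph{Case 1: $B(\tau)C(\tau)=0$.} Take $(\psi,\chi)=(\alpha,\gamma)$ and $(X,Z)=(C,B)$. Let $m_i$ and $m_i'$ be the orders of $B_i$ and $C_i$ at $\tau_i$. By (S1), $m_i'\leq1$ and $m_im_i'=0$. Put $M=\max(1,m_1,\dots,m_n)$. In $\mathcal O_q$, the element $X^{q-j}Z^j$ is a unit times
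\[
\prod_iu_i^{m_ij+m_i'(q-j)}.
\]
It vanishes for $q/M\leq j<q$. For $1\leq j<q/M$, these monomials are distinct, nonconstant and nonzero. Independence follows by looking at lowest terms. If $M>1$, some $h_i$ is small, so $p\geq3$ and (P3) holds. In either event Lemma~\ref{lem:omega} applies.

\emph{Case 2: $B(\tau)C(\tau)\neq0$, and $(B_i'C_i-B_iC_i')(\tau_i)\neq0$ for some $i$.} Put $\xi=B(\tau)/C(\tau)$. Take $(\psi,\chi)=(\alpha+\xi\gamma,\gamma)$ and $(X,Z)=(C,B-\xi C)$. After setting all variables but $u_i$ to zero, $X^{q-j}Z^j$ has order exactly $j$. This gives independence for $0<j<q$, and Lemma~\ref{lem:omega} applies with $M=1$.

\emph{Case 3: the remaining points, including the case $n=0$.} By (S2), $B(\tau)=C(\tau)\neq0$, so $E(\tau,y)=B(\tau)\beta$. Let $\phi$ be evaluation at $\tau$. Then $V_\tau$ contains $\kappa_y^m(y\beta'\beta^{q-1})$. By Lemma~\ref{lem:res}, this polynomial takes the value $\theta^{1/q}\beta'(\theta)$ at each root $\theta$ of $\beta$. These roots are linearly independent over $\Fp$, so the vectors $(\theta^{1/q})_\theta$ span $k^d$.
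\end{proof}

\subsection{End of the proof}

\begin{lemma}\label{lem:interior}
For a model $E$, the $\lambda_{q,\br}(P_E)$ with all $r_i\geq1$ span $U^\circ$.
\end{lemma}

\begin{proof}
These polynomials lie in $U^\circ$, since $\deg_{t_i}(P_EE^{q-1})\leq qh_i$. By Proposition~\ref{prop:gen}, there is an integer $c$ such that $U^\circ\subset\sum\bt^{\bi}V(E)$, where $\bi$ runs over $\{0,\dots,c\}^n$.

Choose $q=p^m$ with $q/p>c$, and apply Proposition~\ref{prop:onto} $m$ times. We see that $U^\circ$ is a sum of spaces $\lambda_{q,\br}(U^\circ)$ with all $r_i>c$. For such $\br$,
\[
\lambda_{q,\br}\big(\bt^{\bi}\lambda_{q',\br'}(P_E)\big)=\lambda_{qq',\,\br'+q'(\br-\bi)}(P_E),
\]
and all entries of $\br'+q'(\br-\bi)$ are positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Take $E$ and $f$ from Lemma~\ref{lem:root}. For $I\subset\{1,\dots,n\}$, let $U_I\subset U$ be defined by $\deg_{t_i}<h_i$ for all $i\notin I$. We show that $U_I\subset V(E)$ by induction on $\Card I$.

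Let $\pi_I$ extract the coefficient of $\prod_{i\in I}t_i^{h_i}$. Then $E_I=\pi_I(E)$ is a model in the remaining variables. The map $\pi_I$ sends $U_I$ onto the space $U^\circ$ of this model, with kernel $\sum_{J\subsetneq I}U_J$. By induction, this kernel lies in $V(E)$.

Let $r_i=0$ for $i\in I$ and $r_i\geq1$ for $i\notin I$. Then $\lambda_{q,\br}(P_E)\in U_I$. The coefficient of $\prod_{i\in I}t_i^{qh_i}$ in $P_EE^{q-1}$ is $P_{E_I}E_I^{q-1}$. Hence $\pi_I$ maps $\lambda_{q,\br}(P_E)$ to the analogous polynomial for $E_I$ and $(r_i)_{i\notin I}$. By Lemma~\ref{lem:interior} for $E_I$, these images span $\pi_I(U_I)$. This completes the induction.

For $I=\{1,\dots,n\}$ we get $V(E)=U$. The series $f\in\Fp[[\bt]]$ has degree $d$ and partial heights $h_1,\dots,h_n$. By \eqref{eq:iso}, it satisfies $\dim W(f)=d\prod(h_i+1)$ over every perfect field of characteristic $p$.
\end{proof}

\end{document}
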